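\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UN}{U_q(\mathfrak{sl}_N)}
\newcommand{\Utwo}{U_q(\mathfrak{sl}_2)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Ordering of energy levels for arbitrary anisotropy]{Ordering of Energy Levels for $\UN$ Symmetric Spin Chains\\ with Arbitrary Real Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the open $\UN$-invariant Heisenberg chain with arbitrary positive couplings, for every real value of the anisotropy $\Delta=(q+q^{-1})/2$. The Lieb--Mattis theorem and Ferromagnetic Ordering of Energy Levels turn out to be the two extreme cases of a single rule. Write $\Delta=\cos\theta$ and give the box in row $i$ and column $j$ the energy $\theta j+(\pi-\theta)i$. We prove that, for every length, every $N$ and all couplings, the Young diagram of the ground state is obtained by filling the boxes of lowest energy. We also prove an ordering of the symmetry sectors by box energy. At roots of unity we determine the largest Jordan block at the ground state energy, whose size can reach $\lfloor N^2/4\rfloor+1$. For $N=2$ the ordering is complete: the lowest levels of total spins $s$ and $s'$ cross exactly once, at $\Delta=\cos(\pi/(s+s'+1))$. The proofs rest on positivity in the Kazhdan--Lusztig basis and use no Bethe Ansatz.
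\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A symmetry divides the spectrum of a quantum spin chain into sectors, but it does not tell us which sector contains the ground state. In one dimension this question can sometimes be answered for all coupling constants at once. Lieb and Mattis showed that the lowest energy of the Heisenberg antiferromagnet increases with the total spin \cite{LM2}. Their ``pouring principle'' \cite{LM1} orders general Young diagrams by dominance, and Hakobyan proved it for $SU(N)$ chains \cite{Ha}.

For ferromagnets the order is reversed. This is Ferromagnetic Ordering of Energy Levels (FOEL). It was proved for the spin-$1/2$ XXZ chain by Nachtergaele, Spitzer and Starr \cite{NSS}, and for isotropic chains of any spin by Nachtergaele and Starr \cite{NS}. Our starting point is the paper of Nachtergaele, Ng and Starr \cite{NNS}, who derived FOEL for a cone of $\Utwo$-invariant interactions, with $q>0$, from positivity in the dual canonical basis. Ferydouni and Nachtergaele \cite{FN} recently treated further Temperley--Lieb chains.

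All of these results concern real $q$, that is, $|\Delta|\geq1$. Between the antiferromagnet and the ferromagnet lies the critical regime $|q|=1$, where quantum group invariant chains are connected with Potts models and conformal field theory \cite{PS}. There the Hamiltonian is not Hermitian, and neither ordering holds throughout. For $N=2$, Saleur \cite{Sa} found that the spin of the dominant sector of a homogeneous integrable transfer matrix changes at a sequence of roots of unity. Similar behavior has been seen numerically in related models \cite{JS,FG}. For $N=3$ and $q=e^{2\pi \mathrm{i}/3}$, Alcaraz and Stroganov \cite{AS} conjectured the ground state energy from exact diagonalization. We are not aware of an earlier ordering theorem for the whole critical regime with arbitrary couplings, or of a general prediction for the ground state diagram when $N\geq3$.

In this work we determine the symmetry of the ground state for all real $\Delta$, all $N$ and all positive couplings, in every weight space. On the whole chain the answer is a Young diagram shaped like the Fermi sea of a planar harmonic oscillator with frequencies $\theta$ and $\pi-\theta$. As $\theta$ goes from $0$ to $\pi$, it turns from a row into a column through a sequence of triangles.

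As in \cite{NNS}, we place several sectors in one block triangular matrix with non-negative entries, here using the Kazhdan--Lusztig basis. (Perron--Frobenius theory has been applied to this basis for other purposes in \cite{KM,GW}.) The comparison in \cite{NNS} needs the quantum integers to be positive, which fails for $|q|=1$. We replace it with the following observation. If two diagonal blocks tie for the largest eigenvalue, positivity forces a Jordan block, and the center of the Hecke algebra allows this only at special roots of unity. At other values of $q$ the lowest sector therefore cannot change as the couplings vary, and we may compute it in a convenient limit.

The results are stated in Section \ref{sec:statement} and applied to the conjectures of Alcaraz and Stroganov in Section \ref{sec:AS}. Section \ref{sec:KL} collects the known facts about Hecke algebras that we use, and Section \ref{sec:strings} constructs the block triangular matrices. The main theorems are proved in Section \ref{sec:compare}. Section \ref{sec:roots} treats roots of unity. Section \ref{sec:TL} treats $N=2$ and the cascade interactions of \cite{NNS}.

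\section{Statement of Results}\label{sec:statement}

Let $L\geq2$, and let $q\in\C\setminus\{0\}$ be such that $\Delta=(q+q^{-1})/2$ is real. On $(\C^N)^{\otimes L}$ we consider the Perk--Schultz Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{x=1}^{L-1}J_x\,h_{x,x+1},\qquad
h=\sum_{a<b}\big(q\,e_{aa}\otimes e_{bb}+q^{-1}e_{bb}\otimes e_{aa}-e_{ab}\otimes e_{ba}-e_{ba}\otimes e_{ab}\big),
\end{equation}
where the $e_{ab}$ are matrix units and the couplings $J_x>0$ are arbitrary. It commutes with $\UN$. For $q=1$ it is the $SU(N)$ ferromagnet, and for $q=-1$ it is unitarily equivalent to the antiferromagnet.

The operators $U_x=-h_{x,x+1}$ satisfy the defining relations of the Hecke algebra $\A_L$:
\begin{gather*}
U_x^2=-2\Delta U_x,\qquad [U_x,U_y]=0\ \text{ for }|x-y|>1,\\
U_xU_{x+1}U_x-U_x=U_{x+1}U_xU_{x+1}-U_{x+1}.
\end{gather*}
We regard $H=-\sum J_xU_x$ as an element of $\A_L$. Every Young diagram $\lambda$ with $L$ boxes labels a Specht module $S^\lambda$ of $\A_L$. The single row labels the module on which all $U_x$ vanish.

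Let $\mu$ be a partition of $L$ with at most $N$ parts, and let $V_\mu$ be the weight space in which $\mu_a$ sites are in state $a$. By Jimbo's duality \cite{Ji} for generic $q$, and by continuity for all $q$,
\begin{equation}\label{eq:SW}
\det(z-H|_{V_\mu})=\prod_{\lambda\trianglerighteq\mu}\det(z-H|_{S^\lambda})^{K_{\lambda\mu}},
\end{equation}
where the Kostka numbers $K_{\lambda\mu}$ are positive. Here $\lambda\trianglerighteq\mu$ is the dominance order: $\lambda_1+\dots+\lambda_k\geq\mu_1+\dots+\mu_k$ for all $k$. We write $E_0(\lambda)$ for the eigenvalue of $H$ on $S^\lambda$ with the smallest real part. We will see that it is unique, real and algebraically simple.

\subsection{The case of two spins}

For $L=2$ there are two sectors, with $E_0((2))=0$ and $E_0((1,1))=2\Delta J_1$. The second box goes into the first row if $\Delta>0$ and into the first column if $\Delta<0$. At $\Delta=0$ the levels cross, and there $h\neq0$ but $h^2=0$. So the crossing point does not depend on the coupling, and it carries a Jordan block. Both features persist for chains of any length.

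\subsection{Box energies}

Put $\theta=\arccos\Delta$ if $|\Delta|\leq1$. Put $\theta=0$ if $\Delta>1$, and $\theta=\pi$ if $\Delta<-1$. The box $a=(i,j)$ in row $i$ and column $j$ has content $c(a)=j-i$. We define its \emph{energy}, and that of a diagram, by
\begin{equation}\label{eq:eps}
\eps(a)=\theta j+(\pi-\theta)i=\theta\,c(a)+\pi i,\qquad \eps(\lambda)=\sum_{a\in\lambda}\eps(a).
\end{equation}
The following theorem is the main result of the paper.

\begin{thm}\label{thm:ground}
Let $\Delta$ be real, let all $J_x>0$, and let $\mu$ be a partition of $L$. Among the diagrams $\lambda\trianglerighteq\mu$, those that minimize $E_0(\lambda)$ are exactly those that minimize $\eps(\lambda)$.

In particular, the ground state energy of $H$ on $(\C^N)^{\otimes L}$ is attained in the sector $\lambda$ if and only if $\lambda$ consists of $L$ boxes of lowest energy in the first $N$ rows.
\end{thm}

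The second statement is the case where $\mu$ has $N$ parts that are as equal as possible. For $N\geq L$ and $\theta/\pi$ irrational, the ground state diagram consists of all boxes on one side of a straight line. Such diagrams are known as triangular partitions \cite{BM}.

\begin{example}
For $L=6$ and $N\geq6$ the ground state diagram is as follows.
$$
\begin{array}{c|ccccccc}
\theta/\pi&(0,\frac16)&(\frac16,\frac14)&(\frac14,\frac25)&(\frac25,\frac35)&(\frac35,\frac34)&(\frac34,\frac56)&(\frac56,1)\\[3pt]\hline
\lambda&(6)&(5,1)&(4,2)&(3,2,1)&(2,2,1,1)&(2,1^4)&(1^6)
\end{array}
$$
\end{example}

Theorem \ref{thm:ground} is a consequence of an ordering that also applies to excited sectors. Given a diagram $\nu$ with $L-1$ boxes, list the diagrams $\nu+a$ in order of the row of the added box $a$. Given a diagram $\kappa$ with $L+1$ boxes, list the diagrams $\kappa-a$ in order of the row of the removed box. A \emph{string} is a set of consecutive members of a list of either kind.

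\begin{thm}\label{thm:string}
Let $\Delta$ be real and let all $J_x>0$. In every string, the diagrams that minimize $E_0$ are exactly those that minimize $\eps$.
\end{thm}

For $\Delta\geq1$ this says that moving a box to a higher row strictly lowers $E_0$. Such moves generate the dominance order, so we obtain FOEL for every $N$. For $\Delta\leq-1$ we obtain the pouring principle. For $|\Delta|<1$ the theorem gives a partial order, and we do not claim that $\eps$ orders arbitrary pairs of diagrams.

\subsection{Roots of unity}

When $\theta/\pi$ is rational, different boxes can have the same energy. This produces exact degeneracies and Jordan blocks.

\begin{thm}\label{thm:degenerate}
Let $|\Delta|<1$. If $\lambda$ and $\lambda'$ have the same multiset of box energies, then $E_0(\lambda)=E_0(\lambda')$ for all positive couplings.
\end{thm}

\begin{thm}\label{thm:jordan}
Let $|\Delta|<1$, and let $\eps_F$ be the $L$-th smallest box energy in the first $N$ rows, counted with multiplicity. Suppose that these rows contain $L-f$ boxes of energy less than $\eps_F$ and $m$ boxes of energy equal to $\eps_F$. Then, for all positive couplings, the largest Jordan block of $H$ on $(\C^N)^{\otimes L}$ at its ground state energy has size
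$$f(m-f)+1.$$
\end{thm}

At $\Delta=0$ and $L=\binom N2+\lfloor N/2\rfloor$ this size is $\lfloor N^2/4\rfloor+1$. Blocks of size two are well known for $N=2$; see \cite{PS,MS}.

\subsection{$\Utwo$ chains and cascade interactions}

For $N=2$ we can compare every pair of sectors. Write $E_0(s)$ for the lowest energy of total spin $s$, which corresponds to $\lambda=(\frac L2+s,\frac L2-s)$.

\begin{thm}\label{thm:sl2}
For all real $\Delta$, all positive couplings and all total spins $s<s'$ of the chain,
$$
\sgn\big(E_0(s)-E_0(s')\big)=\sgn\Big(\Delta-\cos\frac{\pi}{s+s'+1}\Big).
$$
\end{thm}

Finally we turn to higher spins. For an interval $B$ of sites with $\Delta>\cos(\pi/|B|)$, let $p_B$ be the $q$-symmetrizer on $B$. Divide the chain into such intervals and let $P$ be the product of their symmetrizers, so that each interval becomes one site of higher spin. Consider
\begin{equation}\label{eq:cascade}
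H'=-\sum_BJ_B\,Pp_BP,\qquad J_B\geq0,
\end{equation}
where $B$ runs over all intervals with $\Delta>\cos(\pi/|B|)$. Let $E_0'(\lambda)$ be the smallest real part of an eigenvalue of $H'$ on $PS^\lambda$, and set it to $0$ if $PS^\lambda=0$.

\begin{cor}\label{cor:cascade}
Whenever Theorem \ref{thm:ground}, \ref{thm:string}, \ref{thm:degenerate} or \ref{thm:sl2} gives $E_0(\lambda)\leq E_0(\lambda')$, we also have $E_0'(\lambda)\leq E_0'(\lambda')$.
\end{cor}

For $N=2$, the cascade operators of \cite{NNS} are the terms $Pp_BP$ in which $B$ consists of one higher spin site and part of a neighbor. The main theorem of \cite{NNS} is therefore contained in the case $\Delta\geq1$.

\section{The Conjectures of Alcaraz and Stroganov}\label{sec:AS}

Before giving the proofs, we compare the theorems with the numerical work of \cite{AS}. Take $N=3$, $q=e^{2\pi \mathrm{i}/3}$ and all $J_x=1$, and set
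$$
E^{(k)}=-\sum_{l=1}^k\Big(1+2\cos\frac{\pi l}{L}\Big).
$$
For $0\leq k\leq L$, let $\mu^{(k)}$ be the partition with parts $L-k$, $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$.

\begin{conj}[{\cite[Conjectures 4 and 5]{AS}}]\label{conj:AS}
The lowest energy in the weight space $V_{\mu^{(k)}}$ is $E^{(k)}$ if $L-k\geq\lceil k/2\rceil$, and $E^{(k-1)}$ if $L-k\leq\lfloor k/2\rfloor$. The ground state energy of the chain is $E^{(L-\lfloor L/3\rfloor-1)}$.
\end{conj}

\begin{cor}
Conjecture \ref{conj:AS} holds.
\end{cor}

\begin{proof}
Up to a shift and a positive factor, $\eps(i,j)=2(j-1)+(i-1)$. A box that is moved up within three rows goes at least one column to the right and at most two rows up, so its energy does not decrease. By Theorem \ref{thm:ground}, the lowest energy in $V_\mu$ is therefore $E_0(\mu)$.

The hook $(L-k,1^k)$ has box energies $0,2,\dots,2(L-k-1)$ and $1,2,\dots,k$. If $L-k\geq\lceil k/2\rceil$, these are the energies of the first row and of the last two rows of $\mu^{(k)}$, respectively. If $L-k\leq\lfloor k/2\rfloor$, the first two rows of $\mu^{(k)}$ have energies $0,1,\dots,k-1$ and the third has $2,4,\dots,2(L-k)$. This is the multiset of the hook $(L-k+1,1^{k-1})$. By Theorem \ref{thm:degenerate}, it remains to compute $E_0$ for hooks.

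On $S^{(L-1,1)}$, the matrix $H$ is tridiagonal with eigenvalues $2\Delta-2\cos(\pi l/L)$, $1\leq l<L$. The module $S^{(L-k,1^k)}$ is, for generic $q$, its $k$-th exterior power \cite{CIK}. The rank one operators $U_x$ act on this power as derivations. Hence $E_0((L-k,1^k))=E^{(k)}$.

For the last statement take the most balanced weight, $k=\lfloor 2L/3\rfloor$, and note that $E^{(2n)}=E^{(2n-1)}$ when $L=3n$.
\end{proof}

\section{The Kazhdan--Lusztig Basis}\label{sec:KL}

\subsection{Left cells}

We write a permutation $w$ as the word $w(1)\cdots w(L)$. Left multiplication by the simple transposition $s_x$ exchanges the letters $x$ and $x+1$. Let $(\mathsf P(w),\mathsf Q(w))$ be the insertion and recording tableaux of $w$ under the Robinson--Schensted correspondence. Recall that $ws_x<w$ if and only if $x$ is a \emph{descent} of $\mathsf Q(w)$, meaning that $x+1$ lies in a lower row than $x$.

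The algebra $\A_L$ has the Kazhdan--Lusztig basis $\{C_w\}$, denoted $C'_w$ in \cite{KL}. It satisfies $C_{s_x}=U_x$ and
\begin{equation}\label{eq:KL}
U_xC_w=\begin{cases}-2\Delta\,C_w&\text{if }s_xw<w,\\[2pt]
C_{s_xw}+\sum_{y<w,\ s_xy<y}\mathsf m(y,w)\,C_y&\text{if }s_xw>w,\end{cases}
\end{equation}
and the mirror image of this rule holds for right multiplication. The $\mathsf m(y,w)$ are non-negative integers that do not depend on $\Delta$, and $\mathsf m(y,w)=1$ if $w=s_zy>y$ for some $z$. Thus $\Delta$ enters only on the diagonal.

Draw an arrow $w\to y$ if $y\neq w$ and $C_y$ occurs in some $U_xC_w$. We say that $w$ \emph{leads to} $y$ if there is a directed path, possibly empty, from $w$ to $y$. The strongly connected components, or \emph{classes}, of this graph are the left cells. A set of vertices is \emph{convex} if it contains every directed path between two of its elements. Restricting the matrices \eqref{eq:KL} to a convex set gives a subquotient module, which we say the set \emph{carries}. For a standard tableau $Q$, let $Q^-$ be $Q$ with its largest entry deleted.

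\begin{thm}\label{thm:cells}
\begin{enumerate}
\item The left cells are the sets $\Gamma_Q=\{w:\mathsf Q(w)=Q\}$. If $Q$ has shape $\lambda$, then $\Gamma_Q$ carries $S^\lambda$.
\item If $\Gamma_Q$ leads to $\Gamma_R$ and $Q\neq R$, then the shape of $Q$ strictly dominates that of $R$.
\item If $\Gamma_Q$ leads to $\Gamma_R$, then $\Gamma_{Q^-}$ leads to $\Gamma_{R^-}$ in $\A_{L-1}$.
\item If only $U_1,\dots,U_{L-2}$ are used, a left cell of shape $\lambda$ splits into one class for each removable box $a$ of $\lambda$. This class consists of the $w$ for which $\mathsf P(w)$ has the entry $L$ in $a$, and it carries $S^{\lambda-a}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see \cite{KL} or \cite[Chapter 6]{BB}. For (2) see \cite{Ge2}. Statements (3) and (4) are the induction and restriction theorems for cells \cite{BV,Ge1}, expressed by means of (1).
\end{proof}

At roots of unity we take (1) as the definition of $S^\lambda$. Other conventions give the same characteristic polynomials.

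\subsection{Jucys--Murphy elements}

The following facts can be found in \cite[Chapter 3]{Ma}. Put $T_x=q^2+qU_x$, $X_1=1$ and $X_{k+1}=q^{-2}T_kX_kT_k$. The $X_k$ commute. Their joint eigenvalues on $S^\lambda$, called \emph{residue sequences}, are $(q^{2c(a_1)},\dots,q^{2c(a_L)})$, where $a_k$ is the box containing $k$ in a standard tableau of shape $\lambda$. The element $Z=\sum_k(X_k-1)/(q^2-1)$ is central, and its coefficients are Laurent polynomials in $q$. It acts on $S^\lambda$ by the scalar
\begin{equation}\label{eq:z}
z_\lambda=\sum_{a\in\lambda}\frac{q^{2c(a)}-1}{q^2-1}.
\end{equation}

If $q=e^{\mathrm{i}\theta}$ with $\theta/\pi$ irrational, then $S^\lambda$ has Young's seminormal basis, indexed by standard tableaux. This basis is compatible with the decomposition $S^\lambda=\bigoplus_aS^{\lambda-a}$ under $\A_{L-1}$. The diagonal entry of $U_k$ at a tableau is
\begin{equation}\label{eq:seminormal}
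\sin\theta\,\cot\big(\theta c(a_{k+1})-\theta c(a_k)\big)-\cos\theta
=\sin\theta\,\cot\big(\eps(a_{k+1})-\eps(a_k)\big)-\cos\theta .
\end{equation}

\section{Strings of Cells}\label{sec:strings}

We now realize each string by a totally ordered convex family of classes. Let $Q$ be a standard tableau of shape $\nu$, and let $b_1,b_2,\dots$ be the addable boxes of $\nu$ from left to right. For a set $I$ of indices, let $Q_I$ be obtained from $Q$ by adding the boxes $b_i$, $i\in I$, numbered from left to right.

\begin{lemma}\label{lem:add}
Suppose that $I'$ is obtained from $I$ by replacing an index $i$ with $i-1\notin I$. Then $\Gamma_{Q_I}$ leads to $\Gamma_{Q_{I'}}$.
\end{lemma}

\begin{proof}
Let $u$ be the permutation such that $\mathsf Q(u)=Q$ and $\mathsf P(u)$ is numbered down the first column, then down the second, and so on. Let $v_k$ be $\frac12$ plus the number of boxes of $\nu$ in the columns strictly to the left of $b_k$. Append the letters $v_k$, $k\in I$, to the word $u$ in increasing order, and let $w_I$ be the permutation with the same relative order.

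Row insertion of $v_k$ puts it at the top of the column of $b_k$ and pushes that column down by one step. This creates the box $b_k$. It also preserves the property that all entries of a column are smaller than those of the next column. Hence $\mathsf Q(w_I)=Q_I$.

To get from $w_I$ to $w_{I'}$, lower the letter $v_i$ continuously to $v_{i-1}$. It passes only letters of $u$, which stand to its left. Each passage replaces the current permutation $w$ by some $s_xw>w$, and this is an arrow by \eqref{eq:KL}.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $\kappa$ have $L+1$ boxes. There is a left cell of shape $\kappa$ whose classes under $U_1,\dots,U_{L-1}$ are totally ordered by the relation ``leads to,'' defined with these generators only.
\end{lemma}

\begin{proof}
Read a standard tableau of shape $\kappa$ row by row, from the bottom row to the top, each row from left to right. The resulting word has this tableau as its insertion tableau, and its recording tableau depends only on $\kappa$. So these words form a left cell.

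Let $a$ and $b$ be removable boxes of $\kappa$ in rows $i<i'$. In $\kappa-a-b$, row $i$ is longer than row $i'$, so there is a removable box $d$ in one of the rows $i,\dots,i'-1$. Take a standard tableau with $L+1$ in $a$, $L$ in $b$ and $L-1$ in $d$, and let $y$ be its word. Exchanging $L$ and $L+1$ gives another standard tableau, with word $w=s_Ly$.

The three largest letters appear in $y$ in the order $L,\,L-1,\,L+1$, and in $w$ in the order $L+1,\,L-1,\,L$. Therefore $w>y$, $s_{L-1}y<y$ and $s_{L-1}w>w$. By \eqref{eq:KL}, $C_y$ occurs in $U_{L-1}C_w$. So the class of $b$ leads to the class of $a$.
\end{proof}

\begin{prop}\label{prop:string}
For each string there is an $\A_L$-module $M$ with a basis in which the matrices of the $U_x$ have diagonal entries $0$ or $-2\Delta$, and constant non-negative off-diagonal entries. The classes of $M$ are totally ordered, and they carry the modules $S^\lambda$, one for each $\lambda$ in the string.
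\end{prop}

\begin{proof}
For the list $\{\nu+a\}$, fix $Q$ of shape $\nu$ and take the union of the cells $\Gamma_R$ with $R^-=Q$. It is convex by Theorem \ref{thm:cells}(3), and its cells are totally ordered by Lemma \ref{lem:add}. For the list $\{\kappa-a\}$, use Lemma \ref{lem:remove} and Theorem \ref{thm:cells}(4). In both cases the classes are ordered by the row of $a$, so consecutive members of the list form a convex set.
\end{proof}

\section{Comparing Energy Levels}\label{sec:compare}

\subsection{Non-negative matrices}

The Perron--Frobenius theorem states that the spectral radius of an irreducible non-negative matrix is an algebraically simple eigenvalue, with strictly positive left and right eigenvectors. We also need its extension to reducible matrices. A class of the directed graph of a non-negative matrix is called \emph{basic} if its diagonal block has the same spectral radius as the whole matrix.

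\begin{thm}[Rothblum]\label{thm:rothblum}
The largest Jordan block of a non-negative matrix at its spectral radius has size equal to the largest number of basic classes in a totally ordered family of classes.
\end{thm}

\begin{proof}
This is the index theorem of \cite{Ro}.
\end{proof}

We call $A\in\A_L$ \emph{admissible} if
$$
A=F(\gamma+U_1,\dots,\gamma+U_{L-1}),\qquad \gamma>\max(0,2\Delta),
$$
where $F$ is a non-commutative polynomial with non-negative coefficients in which every variable occurs. Decreasing $\gamma$ only changes $F$ to another such polynomial. Hence the admissible elements at a given $\Delta$ form a convex set. When we vary $\Delta$, we keep $F$ and $\gamma$ fixed.

In the modules above, $\gamma+U_x$ is a non-negative matrix with positive diagonal. So an admissible $A$ is non-negative, and its graph has the same classes and the same relation ``leads to'' as the graph of the $U_x$. In particular $A$ is irreducible on $S^\lambda$. Let $r_\lambda(A)$ be its Perron--Frobenius eigenvalue there. The element $A=\gamma\sum J_x-H$ is admissible, and for it
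$$
r_\lambda(A)=\gamma\textstyle\sum_x J_x-E_0(\lambda).
$$
This proves the claims made about $E_0(\lambda)$ in Section \ref{sec:statement}. We will prove Theorems \ref{thm:ground}, \ref{thm:string}, \ref{thm:degenerate} and \ref{thm:sl2} for every admissible $A$, with $-r_\lambda(A)$ in place of $E_0(\lambda)$.

\subsection{Level crossings}

The next lemma is the key step.

\begin{lemma}\label{lem:cross}
Let $A$ be admissible at $q=q_0$. Suppose that two distinct members $\lambda,\lambda'$ of a string both attain the maximum of $r(A)$ on that string. Then $q_0=e^{\pm\mathrm{i}\theta_0}$ with $\theta_0/\pi$ rational and $0<\theta_0<\pi$. Moreover, $r_\lambda(A)-r_{\lambda'}(A)$ changes sign as $\theta$ passes through $\theta_0$.
\end{lemma}

\begin{proof}
Let $M$ be the module of Proposition \ref{prop:string}, let $r$ be the maximum, and suppose that $k$ members attain it. Then $r$ has algebraic multiplicity $k$ on $M$. The $k$ basic classes are totally ordered, so by Theorem \ref{thm:rothblum}, $A$ has a single Jordan block at $r$.

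Now let $q$ vary in a small complex neighborhood of $q_0$. Let $\Pi(q)$ be the spectral projection of $A(q)$ on $M$ for the $k$ eigenvalues near $r$. It is analytic in $q$. Choose a cyclic vector $\xi$ for the Jordan block, and put $\xi(q)=\Pi(q)\xi$. The vectors $A(q)^l\xi(q)$, $0\leq l<k$, form a basis of the range of $\Pi(q)$ at $q_0$, and therefore near $q_0$.

The central element $Z(q)$ preserves this range. Hence $Z(q)\xi(q)=g_q(A(q))\xi(q)$ for a polynomial $g_q$ whose coefficients are analytic in $q$. Since $Z$ commutes with $A$, it follows that $Z=g_q(A)$ on the whole range of $\Pi(q)$.

Passing to the diagonal blocks gives $z_\lambda=g_q(r_\lambda)$ and $z_{\lambda'}=g_q(r_{\lambda'})$, where the simple eigenvalues $r_\lambda$ and $r_{\lambda'}$ are continued analytically in $q$. Write $\lambda=\nu+a$ and $\lambda'=\nu+b$, so that $c(a)\neq c(b)$. By \eqref{eq:z},
$$
\frac{q^{2c(a)}-q^{2c(b)}}{q^2-1}=(r_\lambda-r_{\lambda'})\,G(q)
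$$
with $G$ analytic near $q_0$. The zeros of the left side in $\C\setminus\{0\}$ are roots of unity other than $\pm1$, and they are simple. So $q_0$ is one of them, and $r_\lambda-r_{\lambda'}$ has a simple zero there. This difference is real for real $\theta$, so it changes sign.
\end{proof}

\subsection{Widely separated couplings}

We next compute the order of the levels when $J_1\gg J_2\gg\cdots$. Such limits are familiar from the renormalization of random chains \cite{MDH}. In this subsection $\theta/\pi$ is irrational, so that distinct boxes have distinct energies.

The energy increases along rows and columns. Numbering the boxes of $\lambda$ by increasing energy therefore gives a standard tableau $t_\lambda$. Write $\lambda\prec\lambda'$ if the increasing list of box energies of $\lambda$ precedes that of $\lambda'$ lexicographically.

\begin{lemma}\label{lem:hier}
There are positive couplings such that $E_0(\lambda)<E_0(\lambda')$ whenever $\lambda\prec\lambda'$.
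\end{lemma}

\begin{proof}
Let $\Pi_\lambda$ be the rank one spectral projection of $H$ on $S^\lambda$ for $E_0(\lambda)$. We prove by induction on $L$ that the couplings can be chosen so that, in addition, each $\Pi_\lambda$ is as close as we like to the coordinate projection onto the seminormal basis vector $t_\lambda$. For $L=1$, with $H=0$, there is nothing to prove.

Let $\lambda$ have $L$ boxes with energies $\eps_1<\dots<\eps_L$, and let $\lambda^-$ be $\lambda$ without its box of highest energy. Among the diagrams $\lambda-a$, the diagram $\lambda^-$ is first in the order $\prec$. Choose $J_1,\dots,J_{L-2}$ by the induction hypothesis. At $J_{L-1}=0$, the eigenvalue $E_0(\lambda^-)$ is simple on $S^\lambda=\bigoplus_aS^{\lambda-a}$, and all others have larger real part. For small $J_{L-1}=\eta$, first order perturbation theory gives
$$
E_0(\lambda)=E_0(\lambda^-)-\eta\tr(\Pi_{\lambda^-}U_{L-1})+O(\eta^2),\qquad \Pi_\lambda=\Pi_{\lambda^-}+O(\eta).
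$$
By \eqref{eq:seminormal} and the induction hypothesis, the trace is as close as we like to
\begin{equation}\label{eq:cot}
\sin\theta\,\cot(\eps_L-\eps_{L-1})-\cos\theta .
\end{equation}
The last box has a neighbor in $\lambda^-$, to its left or above it. Hence
$$0<\eps_L-\eps_{L-1}\leq\max(\theta,\pi-\theta)<\pi,$$
and on this range \eqref{eq:cot} is strictly decreasing in $\eps_L$.

Suppose $\lambda\prec\lambda'$. If $\lambda^-\neq\lambda'^-$, then $\lambda^-\prec\lambda'^-$, and the desired inequality holds at order $\eta^0$. If $\lambda^-=\lambda'^-$, then $\eps_L<\eps'_L$, and it holds at order $\eta$. There are finitely many diagrams, so one small $\eta$ works for all of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:string}}

Fix a string and an admissible $A$.

\emph{Case 1: $\theta/\pi$ is irrational.} For each member $\lambda$, consider the set of admissible elements for which $\lambda$ maximizes $r$ on the string. These finitely many sets are relatively closed, and they cover the convex set of admissible elements. They are disjoint by Lemma \ref{lem:cross}. By connectedness, one member is the unique maximizer for every $A$. By Lemma \ref{lem:hier}, it is the first member in the order $\prec$. Any two members differ by a single box, so it is the member of least $\eps$.

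\emph{Case 2: $|\Delta|\geq1$.} At $\theta=0$ there is a unique member $\lambda$ of least $\eps$, and it remains so for small $\theta>0$. By Case 1 and continuity, $\lambda$ maximizes $r$ at $\Delta=1$. An element that is admissible at some $\Delta\geq1$ is admissible on all of $[1,\Delta]$, and Lemma \ref{lem:cross} excludes ties there. So $\lambda$ is the unique maximizer. The argument for $\Delta\leq-1$ is the same.

\emph{Case 3: $\theta=\theta_0\in(0,\pi)$ is a rational multiple of $\pi$.} Suppose first that $\lambda$ does not minimize $\eps$. Let $\lambda'$ be a minimizer nearest to $\lambda$ in the string. On the substring from $\lambda$ to $\lambda'$, the diagram $\lambda'$ is the unique minimizer of $\eps$ for all $\theta$ near $\theta_0$. By Case 1 and continuity, it maximizes $r$ on this substring for all such $\theta$. Thus $r_{\lambda'}-r_\lambda$ does not change sign, and Lemma \ref{lem:cross} gives $r_{\lambda'}>r_\lambda$ at $\theta_0$.

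Suppose next that $\lambda$ and $\lambda'$ both minimize $\eps$, and consider the substring from one to the other. The derivative of $\eps$ with respect to $\theta$ is the sum of the contents, which is strictly monotone along a string. So one endpoint is the unique minimizer on the substring for $\theta$ slightly above $\theta_0$, and the other for $\theta$ slightly below. By Case 1 and continuity, $r_\lambda=r_{\lambda'}$ at $\theta_0$. \qed

\subsection{Proof of Theorem \ref{thm:ground}}

Call a set of $L$ boxes in the $L\times L$ square \emph{allowed} if, for every $k$, at least $\mu_1+\dots+\mu_k$ of them lie in the first $k$ rows. A diagram is allowed exactly when it dominates $\mu$. The allowed sets are the bases of a matroid, since they are defined by upper bounds on a nested family of sets.

We use two standard facts about weighted matroids \cite[Chapters 39 and 40]{Sch}. A basis that is not of minimum weight can be improved by exchanging one element. Any two bases of minimum weight are joined by single exchanges through bases of minimum weight.

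Sliding a box left or up into an empty position keeps a set allowed and does not increase $\eps$. So the minimum of $\eps$ over allowed sets is attained at a diagram. Note also that if $\nu+a$ and $\nu+b$ are allowed diagrams, then so is every member of the string $\{\nu+d\}$ between them.

Suppose that $\lambda\trianglerighteq\mu$ does not minimize $\eps$. Then there are $a\in\lambda$ and $b\notin\lambda$ such that $\eps(b)<\eps(a)$ and $\lambda-a+b$ is allowed. Both properties persist if we move $a$ right and down to a removable box of $\lambda$, and move $b$ left and up to an addable box. Since $\eps(b)<\eps(a)$, the box $b$ is not directly to the right of $a$ or directly below it. So $b$ is addable to $\nu=\lambda-a$. Apply Theorem \ref{thm:string} to the string from $\nu+a$ to $\nu+b$. It gives an allowed diagram with strictly larger $r$ than $\lambda$.

It remains to show that all minimizers of $\eps$ have the same $r$. For $\theta\in\{0,\pi\}$, the function $\eps$ is strictly monotone in the dominance order, and the minimizing diagram is unique. For $0<\theta<\pi$, sliding strictly lowers $\eps$, so every minimizing allowed set is a diagram. By the second fact about matroids, it suffices to compare two minimizers $\nu+a$ and $\nu+b$. Both minimize $\eps$ on the string between them, and Theorem \ref{thm:string} applies. \qed

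\section{Degeneracies and Jordan Blocks at Roots of Unity}\label{sec:roots}

\subsection{Proof of Theorem \ref{thm:degenerate}}

If $\theta/\pi$ is irrational, then $\lambda=\lambda'$. So let $\theta=\pi\alpha/e$ with $0<\alpha<e$ coprime. Then $q^2$ is a primitive $e$-th root of unity. Moving boxes along lines of constant $\eps$ is James's regularization \cite{Ja} when $\alpha=e-1$; for other slopes see Fayers \cite{Fa}, who builds on work of Millan Berdasco. We need only the following count.

\begin{prop}\label{prop:count}
The number of distinct multisets of box energies of diagrams with $L$ boxes equals the number of simple $\A_L$-modules over $\C$.
\end{prop}

\begin{proof}
Grade $\C[x,y]$ by $\deg x=\alpha$ and $\deg y=e-\alpha$. The multisets correspond to the Hilbert functions of monomial ideals of colength $L$, or equivalently of homogeneous ideals of colength $L$. By Evain's theorem \cite{Ev}, these Hilbert functions index the connected components of the variety of such homogeneous ideals. By the product formula of Buryak and Feigin \cite[Theorem 1.1]{BF}, the number of components is the coefficient of $t^L$ in $\prod_{e\nmid n}(1-t^n)^{-1}$. This is the number of partitions of $L$ with no part repeated $e$ or more times. By the theorem of Dipper and James \cite[Chapter 3]{Ma}, it is the number of simple modules.
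\end{proof}

Since $r_\lambda(A)$ is algebraically simple, it is an eigenvalue on exactly one composition factor $D(\lambda)$ of $S^\lambda$. The admissible elements form a connected set, so $D(\lambda)$ does not depend on $A$. Moreover, $r_\lambda(A)$ is the spectral radius of $A$ on $D(\lambda)$. It therefore suffices to show that $D(\lambda)$ depends only on the box energies $\eps_1\leq\dots\leq\eps_L$ of $\lambda$.

We first claim that $(e^{\pm2\mathrm{i}\eps_1},\dots,e^{\pm2\mathrm{i}\eps_L})$ is a residue sequence of $D(\lambda)$, where $q=e^{\pm\mathrm{i}\theta}$. Since $q^{2c(a)}=e^{\pm2\mathrm{i}\eps(a)}$, this is clear for $L\leq2$.

For $L>2$, let $A'$ be admissible in $\A_{L-1}$, and let $\eta\downarrow0$ in the admissible element $A'+\eta(\gamma+U_{L-1})$. In the limit we find that $\max_ar_{\lambda-a}(A')$ is an eigenvalue of $A'$ on $D(\lambda)$. By Theorem \ref{thm:cells}(4), the restriction of $D(\lambda)$ to $\A_{L-1}$ therefore has a composition factor $D(\lambda-a)$ with $a$ attaining this maximum. By Theorem \ref{thm:string}, $\eps(a)=\eps_L$. By induction, $D(\lambda)$ has a residue sequence whose first $L-1$ entries are as claimed. Its last entry is then fixed by the value of the central element $\sum_kX_k$. This proves the claim.

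Now suppose that $D(\lambda)\cong D(\lambda')$. By the claim, there is a standard tableau of shape $\lambda'$ whose $k$-th box has energy $\eps'_k\equiv\eps_k\pmod\pi$ for every $k$. We show by induction that $\eps'_k\leq\eps_k$. For $k=1$ there is equality. For $k>1$, the $k$-th box has an earlier neighbor, whose energy is at most $\eps_{k-1}\leq\eps_k$. So $\eps'_k<\eps_k+\pi$, and the congruence gives $\eps'_k\leq\eps_k$. Hence $\eps(\lambda')\leq\eps(\lambda)$. By symmetry equality holds, and then $\eps'_k=\eps_k$ for all $k$.

Thus sending $D(\lambda)$ to the multiset of $\lambda$ is a well defined map from a set of simple modules onto the set of all multisets. By Proposition \ref{prop:count}, it is a bijection. \qed

\subsection{Proof of Theorem \ref{thm:jordan}}

Let $\mu$ be a composition of $L$ with $N$ non-negative parts, and let $Y$ be the set of $x\in\{1,\dots,L-1\}$ that are not partial sums of $\mu$. The basis tensor of $V_\mu$ with weakly increasing indices is annihilated by $U_x$ for $x\in Y$. It generates $V_\mu$, because $U_x$ exchanges unequal neighbors up to a diagonal term.

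By the mirror image of \eqref{eq:KL}, the left ideal $\A_LU_x$ has the basis $\{C_w:ws_x<w\}$. Comparing dimensions, we get $V_\mu\cong\A_L/\sum_{x\in Y}\A_LU_x$. So $V_\mu$ is carried by the convex union of the cells $\Gamma_Q$ for which every descent of $Q$ is a partial sum of $\mu$. We apply Theorem \ref{thm:rothblum} to $A=\gamma\sum J_x-H$ in this basis.

Let $\nu$ consist of the boxes of energy less than $\eps_F$ in the first $N$ rows. The $m$ boxes of energy $\eps_F$ are all addable to $\nu$. Label them $1,\dots,m$ from left to right. By Theorem \ref{thm:ground}, a cell contains the ground state energy exactly when its shape is $\nu$ together with an $f$-element subset of these boxes.

By Theorem \ref{thm:cells}(2), the sum of the labels in this subset strictly decreases along a totally ordered family of such cells. This sum takes $f(m-f)+1$ values, which gives the upper bound.

For the lower bound, let $Q$ be the tableau of shape $\nu$ numbered row by row. Start with the $f$ rightmost of the $m$ boxes. Move one box at a time to the next of the $m$ positions on its left, provided that position is empty, until the $f$ leftmost are occupied. This takes $f(m-f)$ moves. By Lemma \ref{lem:add}, the corresponding $f(m-f)+1$ cells $\Gamma_{Q_I}$ are totally ordered.

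We check that these cells lie in a common weight space. The added boxes are numbered from bottom to top, so every descent of $Q_I$ is a partial sum $\nu_1+\dots+\nu_k$. The entry $|\nu|$ is a descent only if a box is added below the last row of $\nu$, and then $\nu$ has fewer than $N$ rows. So we may always take $k\leq N-1$, and all these cells belong to $V_\mu$ with $\mu=(\nu_1,\dots,\nu_{N-1},\nu_N+f)$. \qed

\section{Cap Diagrams and Cascade Interactions}\label{sec:TL}

\subsection{Proof of Theorem \ref{thm:sl2}}

We use the graphical calculus of \cite{FK} with the conventions of \cite{NNS}, so that a closed loop has the value $-[2]=-2\Delta$. Here $[n]=(q^n-q^{-n})/(q-q^{-1})$.

The spin $s$ sector is realized on the span $W_s(L)$ of the cap diagrams on $L$ points with $2s$ through lines. The generator $U_x$ acts by concatenation, and it gives zero if it joins two through lines. Its diagonal entry is $-2\Delta$ on diagrams with an arc from $x$ to $x+1$, and all its other entries are $0$ or $1$. Any cap diagram is carried to any other, up to loops, by a product of generators. So admissible elements are non-negative and irreducible on $W_s(L)$.

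Let $\Delta_0=\cos(\pi/(s+s'+1))$. The vector in the next lemma defines the known homomorphism between the two standard modules at $\Delta_0$ \cite{GL}. What matters for us is its sign.

\begin{lemma}\label{lem:xi}
At $\Delta=\Delta_0$ there is a non-zero vector $\xi\in W_s(2s')$ with non-negative coefficients such that $U_j\xi=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $n=s+s'$, so that $[1],\dots,[n]>0$ and $[n+1]=0$. The Jones--Wenzl projector $p_n$ exists, and it is given by the single clasp expansion \cite{FK}
$$
p_n=\sum_{k=1}^n\frac{[k]}{[n]}\,p_{n-1}U_{n-1}U_{n-2}\cdots U_k .
$$
No loops are formed in this recursion. So $p_n$ is a non-negative combination of diagrams, in which the identity has coefficient $1$. It is annihilated by a cap on two adjacent inputs or two adjacent outputs. Joining its last input to its last output gives $-\frac{[n+1]}{[n]}p_{n-1}=0$.

Bend the last $s'-s$ inputs around the right side to become outputs. The result has $2s$ inputs and $2s'$ outputs, and it is annihilated by a cap on any two adjacent outputs. Discard the diagrams with fewer than $2s$ through lines, which span a submodule. What remains is $\xi$. It is non-zero because the identity diagram survives.
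\end{proof}

Keep the coefficients of $\xi$ fixed and let $\Delta$ be arbitrary. Then $U_j\xi=2(\Delta_0-\Delta)\xi_j$, where $\xi_j$ is the part of $\xi$ supported on diagrams with an arc from $j$ to $j+1$. Since $s<s'$, some $\xi_j$ is non-zero.

Define $T:W_{s'}(L)\to W_s(L)$ by attaching $\xi$ to the $2s'$ through lines of a diagram $d$. This is a non-zero, non-negative matrix. We have $U_xTd=TU_xd$ unless the points $x$ and $x+1$ are the ends of through lines $j$ and $j+1$ of $d$. In that case $TU_xd=0$, while $U_xTd$ is $d$ with $U_j\xi$ attached. Hence
$$
U_xT-TU_x=2(\Delta_0-\Delta)B_x,
$$
where the matrices $B_x$ are non-negative and not all zero.

Let $A$ be admissible. The Leibniz rule gives $AT-TA=2(\Delta_0-\Delta)B$ with $B$ non-negative. Also $B\neq0$, since every variable occurs in $F$ and every $\gamma+U_x$ has positive diagonal. Let $\varphi$ be the positive left eigenvector of $A$ on $W_s(L)$, and let $\psi$ be the positive right eigenvector on $W_{s'}(L)$. Then
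$$
\big(r_s(A)-r_{s'}(A)\big)\,\langle\varphi,T\psi\rangle=2(\Delta_0-\Delta)\,\langle\varphi,B\psi\rangle .
$$
Both pairings are strictly positive, and the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:cascade}}

Fix $\Delta$, and let $\mathcal C$ be the closure of the set of admissible elements in $\A_L$. It contains $1$ and every $\gamma+U_x$, and it is closed under products and non-negative linear combinations. The spectral radius is continuous. So every inequality $r_\lambda(A)\geq r_{\lambda'}(A)$ that holds for all admissible $A$ also holds on $\mathcal C$.

Let $B$ be an interval of $n\geq2$ sites with $\Delta>\cos(\pi/n)$. Then $[1],\dots,[n]$ are non-zero, so the Hecke algebra of $B$ is semisimple. Also $(n-1)\theta<\pi-\theta$, so the single row is the unique minimizer of $\eps$ among diagrams with $n$ boxes. Put $H_B=-\sum_{x,x+1\in B}U_x$. This element vanishes on the module labeled by the row. By Theorem \ref{thm:ground}, its spectrum on every other simple module has positive real part. Hence
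$$
p_B=\lim_{t\to\infty}e^{-tH_B}=\lim_{t\to\infty}e^{-t\gamma(n-1)}\exp\Big(t\sum_{x,x+1\in B}(\gamma+U_x)\Big)\in\mathcal C .
$$

It follows that $-H'\in\mathcal C$. Thus $-H'$ is a non-negative matrix on $S^\lambda$, and its spectral radius $r_\lambda(-H')$ is one of its eigenvalues. Since $H'$ vanishes on $(1-P)S^\lambda$, we get $E'_0(\lambda)=-r_\lambda(-H')$. \qed

\end{document}
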